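\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{A Picard Theorem for the Vorticity at Navier-Stokes Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that near a singular point of a suitable weak solution to the Navier-Stokes equations, the component $e\cdot\omega$ of the vorticity is unbounded both from above and from below for every direction $e$, with at most one exception up to sign. This follows from a scale-invariant regularity criterion which involves only the negative parts of two components of $\omega$. For three components, we show that the negative parts control blow-up in $L^\infty_tL^{3/2,1}_x$ and in the entire subcritical range of spaces $L^l_tL^q_x$. These criteria require neither smallness nor a Type I bound, and they allow a bounded force. The proofs combine the conservation of vorticity flux with the spatial analyticity of blow-up limits at the singular time.
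\end{abstract}

\section{Introduction}\label{sec:1}

We consider the three-dimensional Navier-Stokes equations
\begin{equation}\label{eq:NS}
\partial_t v-\Delta v+v\cdot\nabla v+\nabla p=f,\qquad \nabla\cdot v=0,
\end{equation}
with a force $f\in L^\infty$, and ask which values the vorticity $\omega=\nabla\times v$ must take near a point where $v$ becomes unbounded. The question is no longer hypothetical. Blow-up with a smooth force was constructed in \cite{OAI}. A simplified proof is given in \cite{LR}, which also reports an announcement by Alp\"oge and Buckmaster of discretely self-similar blow-up without force. Our proofs do not use these results.

One classical group of regularity criteria restricts the size of $\omega$. A solution is regular if $\omega\in L^l_tL^q_x$ with
\[
\frac2l+\frac3q=2,\qquad \frac32\le q\le\infty,
\]
see \cite{BKM,BdV,ESS}. These are the exponents left invariant by the scaling $v\mapsto\lambda v(\lambda x,\lambda^2t)$. Chae and Choe \cite{CC} showed, for $\frac32<q<\infty$, that two components of $\omega$ suffice. All these conditions bound absolute values. One-sided conditions are known for the pressure \cite{SS} and, for axisymmetric flows, for the radial velocity \cite{Z}.

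A second group restricts the direction $\xi=\omega/|\omega|$ on the set where $|\omega|$ exceeds a fixed constant. Constantin and Fefferman \cite{CF} assumed that $\pm\xi$ is Lipschitz there, and Beir\~ao da Veiga and Berselli \cite{BB} that it is $\frac12$-H\"older. Under a Type I bound, uniform continuity of $\xi$ is enough, by Giga and Miura \cite{GM}; see also \cite{BP}. The work closest to this paper is that of Lei, Ren and Tian \cite{LRT}. They proved regularity when large vorticity stays in a double cone, by showing that the vorticity flux is then bounded. They compared their theorem with the value distribution of the Gauss map of a minimal surface. They also asked whether a single one-sided bound, such as $\omega_3\ge0$, already prevents blow-up \cite[Remark 1.3]{LRT}.

We show that at a given singularity such a bound can hold in at most one direction, up to sign. Write $Q(r)=B(r)\times(-r^2,0)$, $x_h=(x_1,x_2)$ and $s_\pm=\max(\pm s,0)$. A solution is \emph{regular at the origin} if it is bounded in some $Q(r)$. In mixed norms, functions on $B(1)$ are extended by zero.

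\begin{theorem}\label{thm:two}
Let $v$ be a suitable weak solution to \eqref{eq:NS} in $Q(1)$, and let $a,b\in\R^3$ be linearly independent. Choose the $x_3$-axis orthogonal to $a$ and $b$. If
\begin{equation}\label{eq:two}
(a\cdot\omega)_-+(b\cdot\omega)_-\in L^\infty_tL^1_{x_3}L^{2,1}_{x_h}(Q(1)),
\end{equation}
then $v$ is regular at the origin. In particular, this is the case if the two negative parts are bounded, or belong to $L^\infty_tL^q_x(Q(1))$ for some $q>2$.
\end{theorem}

\begin{remark}
The norm in \eqref{eq:two} is scale-invariant; $L^{2,1}$ is the Lorentz space. Geometrically, $\omega$ is asked to stay close to the wedge $\{a\cdot\omega\ge0,\ b\cdot\omega\ge0\}$, whose opening can be arbitrarily close to $\pi$. Nothing is assumed about $\omega_3$, so vortex lines may turn up and down any number of times. A wedge meets every great circle and is therefore outside the scope of \cite{LRT}. Every closed convex cone, other than a plane, a half space or $\R^3$, is contained in a wedge.
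\end{remark}

As in Picard's theorem, it follows that there is at most one exceptional value.

\begin{corollary}\label{cor:picard}
Let $v$ be a suitable weak solution to \eqref{eq:NS} in $Q(1)$ which is singular at the origin.
\begin{enumerate}
\item[(i)] There is a line $L$ through $0$ such that, for all $e\notin L$, $0<r<1$ and $q>2$, neither $(e\cdot\omega)_+$ nor $(e\cdot\omega)_-$ belongs to $L^\infty_tL^q_x(Q(r))$. In particular,
\[
\operatorname*{ess\,sup}_{Q(r)}\,e\cdot\omega=+\infty,\qquad \operatorname*{ess\,inf}_{Q(r)}\,e\cdot\omega=-\infty .
\]
\item[(ii)] If the singularity is of Type I (Definition \ref{def:I}), then for all linearly independent $a,b$,
\[
\liminf_{r\to0}\frac1{r^3}\int_{Q(r)}\big[(a\cdot\omega)_-+(b\cdot\omega)_-\big]\,dxdt>0 .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
We do not know whether the exceptional direction can occur, so the question of \cite{LRT} is answered only up to this exception. A sign on one component cannot by itself bound the circulation, as axisymmetric vortex rings with $\omega_3=0$ show. Our results concern convex sets of vorticity vectors, and they do not contain the double cone theorem of \cite{LRT}.
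\end{remark}

If the wedge is replaced by a cone, the error may be almost as large as the self-similar rate. The axis of the cone may depend on time in an arbitrary way.

\begin{theorem}\label{thm:cone}
Let $v$ be a suitable weak solution to \eqref{eq:NS} in $Q(1)$, and let $0<\delta<1$. Suppose that for a.e.\ $t$ there is a unit vector $e(t)$ such that
\begin{equation}\label{eq:cone}
e(t)\cdot\omega\ge\delta|\omega|-N\quad\text{a.e. in }B(1),
\end{equation}
where $N\ge0$ satisfies one of the conditions
\[
\text{\rm(a)}\quad N\in L^l_tL^q_x(Q(1)),\ \ \frac2l+\frac3q<2;\qquad\qquad
\text{\rm(b)}\quad N\in L^\infty_tL^{3/2,1}_x(Q(1)).
\]
Then $v$ is regular at the origin.
\end{theorem}

\begin{remark}
For any basis $a_1,a_2,a_3$, condition \eqref{eq:cone} holds with $N=C\sum_i(a_i\cdot\omega)_-$; see \eqref{eq:normal}. So, at a singularity and for each of the spaces in (a) and (b), both $(e\cdot\omega)_+$ and $(e\cdot\omega)_-$ leave that space for all $e$ outside one plane. A singularity with $|\omega|\le C/(|x|^2+|t|)$ would have $\omega\in L^\infty_tL^{3/2,\infty}_x$, and $\omega\in L^l_tL^q_x$ whenever $\frac2l+\frac3q>2$. If such singularities exist, the range in (a) is optimal except for the critical line, which we do not reach.
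\end{remark}

In particular, the constant threshold in the alignment criteria can be raised almost to the self-similar size $|t|^{-1}$.

\begin{corollary}\label{cor:align}
Let $v$ be a suitable weak solution to \eqref{eq:NS} in $Q(1)$. Let $0<\alpha<1$ and $\delta,M>0$. Suppose that for a.e.\ $t$,
\[
\xi(x,t)\cdot\xi(y,t)\ge\delta\quad\text{for a.e. } x,y\in\Omega_t:=\{x\in B(1):|\omega(x,t)|>M|t|^{-\alpha}\}.
\]
Then $v$ is regular at the origin. The same conclusion holds if $\xi(\cdot,t)$ has a modulus of continuity on $\Omega_t$ that does not depend on $t$.
\end{corollary}

Here, as in \cite{GM} and unlike \cite{CF,BB}, the vectors $\xi$ and $-\xi$ are not identified. Both theorems rest on the following Liouville theorem.

\begin{theorem}\label{thm:liou}
Let $u$ be a suitable weak solution to \eqref{eq:NS} with $f=0$ in $\R^3\times(-\infty,0)$, whose scale-invariant energies \eqref{eq:AEFD} are bounded over all centers and radii. Suppose that there is $c>0$ such that, for a.e.\ $t$, there are unit vectors $a(t),b(t)$ with
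\[
|a\times b|\ge c,\qquad a\cdot(\nabla\times u)\ge0,\qquad b\cdot(\nabla\times u)\ge0\quad\text{a.e. in }\R^3 .
\]
Then $u\equiv0$.
\end{theorem}

\paragraph{Main ideas of the proof.}
The idea of turning a constraint on the direction of $\omega$ into a scale-invariant bound on its flux comes from \cite{LRT}. We test $\nabla\cdot\omega=0$ against a function $H$, homogeneous of degree zero, whose gradient has a positive product with every vector of the wedge. This gives
\begin{equation}\label{eq:idea}
\int_{G}\frac{|\omega_h|}{|x_h|}\,dx\le C
\end{equation}
near the origin, where $G$ is a sector around the plane normal to $a+b$. A weighted bound of this kind plays a similar role for the pressure in \cite{SS}. The flux of the free component $\omega_3$ through a small horizontal square can only leave through the sides of the column above it. Hence all local circulations are bounded, and this implies a Type I bound.

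The De Giorgi-Nash-Moser argument of \cite{LRT} is then replaced by a rigidity argument. The integral \eqref{eq:idea} is scale-invariant and convergent, so any blow-up limit has $\omega_h=0$ in $G$ at the final time. By analyticity $\omega_h$ vanishes everywhere at that time, and a second blow-up has zero final data. Conservation of flux and the sign condition carry the vanishing of $\omega_h$ back to all earlier times, which leaves a planar flow. For errors of critical size we use backward uniqueness as in \cite{ESS}.

In Theorem \ref{thm:cone}(a) the error is not bounded at any given time. There we split $\nabla H$ into pieces of a single scale, and move each piece to its own earlier time, at which the error is small. The cost of these moves is summable over the scales and sublinear in the largest circulation.

\paragraph{Organization of the paper.}
Section \ref{sec:2} contains the tools from local regularity theory. Section \ref{sec:3} bounds the circulation. In Section \ref{sec:4} we study the blow-up limits and prove the three theorems. The corollaries are proved in Section \ref{sec:5}.

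\section{Preliminaries}\label{sec:2}

For $z=(y,t)$, let $B(r;y)$ be the ball of radius $r$ about $y$ and $Q(r;z)=B(r;y)\times(t-r^2,t)$. The letter $\omega$ denotes the vorticity of the solution under discussion.

\subsection{Suitable weak solutions}

A pair $(v,p)$ is a suitable weak solution in $Q(1)$ if $v\in L^\infty_tL^2_x\cap L^2_tH^1_x$, $p\in L^{3/2}$, \eqref{eq:NS} holds in distributions, and
\[
(\partial_t-\Delta)|v|^2+2|\nabla v|^2+\nabla\cdot\big((|v|^2+2p)v\big)\le2f\cdot v
\]
in distributions. We take the representative which is weakly continuous in $L^2$ up to $t=0$. Thus $\omega(\cdot,t)$ is a distribution for every $t\le0$, and an $L^2$ function for a.e.\ $t$. Set
\begin{equation}\label{eq:AEFD}
\begin{aligned}
A(r;z)&=\frac1r\sup_{t-r^2<s<t}\int_{B(r;y)}|v(s)|^2,& E(r;z)&=\frac1r\int_{Q(r;z)}|\nabla v|^2,\\
F(r;z)&=\frac1{r^2}\int_{Q(r;z)}|v|^3,& D(r;z)&=\frac1{r^2}\int_{Q(r;z)}|p|^{3/2}.
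\end{aligned}
\end{equation}
We omit the center when it is fixed. We use the following standard facts \cite{CKN,Lin,LS}, in which $\phi(r)=r^3\|f\|_\infty$ and $0<\theta\le1$. The local energy inequality and the decomposition of the pressure give
\begin{align}
A(r/2)+E(r/2)&\le C\big(1+F(r)+D(r)+\phi(r)^{3/2}\big),\label{eq:energy}\\
D(\theta r)&\le C\theta D(r)+C\theta^{-2}\big(F(r)+\phi(r)^{3/2}\big).\label{eq:pressure}
\end{align}
If $F(r)+D(r)+\phi(r)$ is below a universal constant, then $|v|\le C/r$ in $Q(r/2)$. Together with \eqref{eq:pressure}, this shows that for each $K$ there are $\varepsilon_K,\theta_K>0$ such that
\begin{equation}\label{eq:eps}
D(r;z)\le K,\quad F(r;z)+\phi(r)\le\varepsilon_K\quad\Longrightarrow\quad |v|\le C_K/r\ \text{ in }Q(\theta_Kr;z).
\end{equation}

A point $z$ is singular if $v$ is unbounded in every $Q(r;z)$. The singular set is relatively closed in $B(1)\times(-1,0]$, it has zero one-dimensional parabolic Hausdorff measure, and $v$ is locally bounded on its complement. Projecting it onto the variable $|x|$, we find $0<d<R_*$ with $R_*+d<\frac12$ such that
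\begin{equation}\label{eq:shell}
\{R_*-d\le|x|\le R_*+d\}\times[-\tfrac14,0]\ \text{ contains no singular point.}
\end{equation}
In particular $v$ is bounded on this shell.

\begin{definition}\label{def:I}
The solution is of \emph{Type I} at the origin if, for some $\rho,K>0$, we have $(A+E+F+D)(r;z)\le K$ for all $z\in\overline{Q(\rho)}$ and $0<r\le\rho$. We denote by $\A$ the class of suitable weak solutions with $f=0$ in $\R^3\times(-\infty,0)$ for which such a bound holds for all centers and radii.
\end{definition}

The next lemma is the usual compactness and persistence of singularities \cite{Lin,RS,AB}.

\begin{lemma}\label{lem:compact}
Let $v_k$ be suitable weak solutions in $Q(2R_k)$, with $R_k\to\infty$ and $\|f_k\|_\infty\to0$, which satisfy the bound of Definition \ref{def:I} with $\rho=R_k$ and a fixed $K$. Then a subsequence converges to some $u\in\A$ in $L^3(Q(R))$ for every $R$, and $v_k(t)\rightharpoonup u(t)$ in $L^2_{\rm loc}$ for every $t\le0$. If $\|v_k\|_{L^\infty(Q(r))}\to\infty$ for each $r>0$, then $u$ is singular at the origin.
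\end{lemma}

\begin{proof}
The first convergence follows from the Aubin-Lions lemma. The second holds because, by the equation, the maps $t\mapsto\int v_k\cdot X$ are equicontinuous for each test field $X$. If $u$ is bounded near the origin, then $F(r)<\varepsilon_K/2$ for $u$ and some small $r$. The same then holds for $v_k$ with $k$ large, and \eqref{eq:eps} bounds $v_k$ in $Q(\theta_Kr)$ uniformly.
\end{proof}

If $v$ is of Type I at the origin, the lemma applies to $v_k=r_kv(r_kx,r_k^2t)$ with $r_k\to0$. We call $u$ a \emph{blow-up limit} of $v$. It is singular at the origin if $v$ is.

\subsection{Circulation and the Type I condition}

Let $\T(r;y)$ be the set of fields $X\in C_c^\infty(B(r;y);\R^3)$ with $|\nabla^jX|\le r^{-1-j}$ for $0\le j\le3$. We measure the circulation at scale $r$ by the scale-invariant quantity
\[
\Gamma(r;y,t)=\sup_{X\in\T(r;y)}\int\omega(t)\cdot X\,dx=\sup_{X\in\T(r;y)}\int v(t)\cdot\nabla\times X\,dx .
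\]
Clearly
\begin{equation}\label{eq:trivial}
\Gamma(r;y,t)\le\frac1r\int_{B(r;y)}|\omega(t)|,\qquad \Gamma(r;y,t)\le\frac C{r^2}\int_{B(r;y)}|v(t)| .
\end{equation}
Testing \eqref{eq:NS} against $\nabla\times X$ removes the pressure. For $X\in\T(R;y)$ and $s<t$ we obtain
\begin{equation}\label{eq:kelvin}
\Big|\int(\omega(t)-\omega(s))\cdot X\Big|\le\frac C{R^2}\int_s^t\Big(1+\phi(R)+\frac1R\int_{B(R;y)}|v|^2\Big)dt' .
\end{equation}

Let $\varphi\in C_c^\infty(B(1))$ be a radial mollifier, $\varphi_\ell=\ell^{-3}\varphi(\cdot/\ell)$ and $v_\ell=\varphi_\ell*v$. By Newton's theorem, $\varphi_{\ell/2}-\varphi_\ell=\Delta\psi_\ell$, where $\psi_\ell=\ell^{-1}\psi(\cdot/\ell)$ and $\psi\in C_c^\infty(B(1))$. Since $\Delta v=-\nabla\times\omega$, it follows that
\begin{equation}\label{eq:dyadic}
|v_{\ell/2}-v_\ell|(y,t)\le\frac C\ell\,\Gamma(\ell;y,t)\le\frac C{\ell^2}\int_{B(\ell;y)}|\omega(t)| .
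\end{equation}
If $\Gamma(r;y,t)\le\Lambda$ for all $r\le r_0$, then summing \eqref{eq:dyadic} gives
\begin{equation}\label{eq:besov}
|v_\ell(y,t)|\le C\Lambda/\ell+Cr_0^{-3/2}\|v(t)\|_{L^2},\qquad 0<\ell\le r_0 .
\end{equation}
This is a local $\dot B^{-1}_{\infty,\infty}$ bound. The next lemma is a local version, with force, of a theorem of Seregin and Zhou \cite{SZ}.

\begin{lemma}\label{lem:TypeI}
If $\Gamma(r;y,t)$ is bounded uniformly over all balls $B(r;y)\subset B(\rho)$ and a.e.\ $t\in(-\rho^2,0)$, then $v$ is of Type I at the origin.
\end{lemma}

\begin{proof}
By \eqref{eq:besov}, $|v_\ell|\le\Lambda_1/\ell$ in $B(\rho/4)$ for $\ell\le\rho/4$ and some $\Lambda_1$. Fix a center in $\overline{Q(\rho/8)}$ and let $r\le\rho/8$. For $\mu\ge2\Lambda_1/r$ take $\ell=2\Lambda_1/\mu$, so that $|v_\ell|\le\mu/2$. Then
\[
\big|\{|v|>\mu\}\cap B(r)\big|\le\frac4{\mu^2}\int_{B(r)}|v-v_\ell|^2\le\frac{C\Lambda_1^2}{\mu^4}\int_{B(2r)}|\nabla v|^2 .
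\]
We integrate this against $3\mu^2d\mu$ over $\mu\ge\Lambda_1^2/(\varepsilon r)$, for small $\varepsilon>0$, and then in time. The result is $F(r)\le C\varepsilon E(2r)+C_\varepsilon$.

Let $\mathcal Y=F+D$. By \eqref{eq:energy}, $F(r/4)\le C\varepsilon\mathcal Y(r)+C_\varepsilon$. By \eqref{eq:pressure},
\[
\mathcal Y(\theta r/4)\le C\theta\mathcal Y(r)+C\theta^{-2}\big(\varepsilon\mathcal Y(r)+C_\varepsilon\big).
\]
Choosing first $\theta$ and then $\varepsilon$ small gives $\mathcal Y(\theta r/4)\le\frac12\mathcal Y(r)+C$. Iteration bounds $\mathcal Y$ uniformly in the center and the radius, and \eqref{eq:energy} bounds $A+E$.
\end{proof}

\subsection{A lemma on unique continuation}

For $f=0$, a bounded suitable weak solution has all its spatial derivatives bounded in smaller cylinders, up to the top time \cite{Se}. Interior spatial analyticity is due to Kahane \cite{K}. We include a proof because we need it at the top time.

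\begin{lemma}\label{lem:analytic}
If $f=0$ and $(y,t)$ is a regular point of $u$, then $u(\cdot,t)$ is real analytic near $y$.
\end{lemma}

\begin{proof}
We first note that a bounded divergence-free solution of $\partial_tw-\Delta w+\nabla\pi=g$ in $Q(\ell)$ satisfies
\begin{equation}\label{eq:stokes}
\|\nabla w\|_{L^\infty(Q(\ell/2))}\le C\ell^{-1}\|w\|_{L^\infty(Q(\ell))}+C\ell\|g\|_{L^\infty(Q(\ell))}.
\end{equation}
Indeed, let $\ell=1$. Then $\nabla\times w$ is the sum of the heat potential of $\nabla\times(g\mathbf 1_{Q(1)})$ and a caloric function. Both are bounded in $L^\infty_tC^{1/2}_x(Q(3/4))$ by the right side of \eqref{eq:stokes}. Schauder estimates for $\Delta w=-\nabla\times(\nabla\times w)$ then give the claim.

After translating and rescaling, all spatial derivatives of $u$ are bounded in $Q(1)$. Put $\varrho(x,t)=\min(1-|x|,\sqrt{1+t})$ and $M_k=\max_{|\alpha|=k}\sup_{Q(1)}\varrho^k|\partial_x^\alpha u|$. Apply \eqref{eq:stokes} to $w=\partial^\alpha_xu$, $|\alpha|=k$, in $Q(\ell;z)$ with $\ell=\theta\varrho(z)/(k+1)$ and $\theta\le\frac12$. In this cylinder $\varrho^{-j}\le2\varrho(z)^{-j}$ for $j\le k+1$. Hence
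\[
M_{k+1}\le\frac{C(k+1)}\theta M_k+\frac{C\theta}{k+1}\sum_{j=0}^k\binom kjM_jM_{k+1-j}.
\]
For small $\theta$, depending on $M_0$, the term $j=0$ is absorbed. Thus $m_k=M_k/k!$ satisfies $m_{k+1}\le C'\big(m_k+\sum_{j=1}^km_jm_{k+1-j}\big)$ for $k\ge1$. Comparison with the recursion for the Catalan numbers gives $m_k\le(C'')^k$. By weak continuity these bounds hold at the top time.
\end{proof}

\begin{lemma}\label{lem:uc}
Let $u\in\A$ and $t\le0$, and let $P$ be an orthogonal projection of rank at least $2$. Suppose that $P\omega(t)=0$ in a nonempty open set. Then $u(t)$ is invariant under translations along some unit vector $n$, and $\int_{n^\perp}|u(t)|^2\le K$, where $K$ is the bound in Definition \ref{def:I}. If $P$ has rank $3$, then $u(t)=0$.
\end{lemma}

\begin{proof}
The set $S$ of singular points at time $t$ is closed and $\mathcal H^1(S)=0$. Hence $\R^3\setminus S$ is connected, and Lemma \ref{lem:analytic} gives $P\omega(t)=0$ there. A compact part of $S$ can be covered by finitely many balls whose radii have arbitrarily small sum. So there are Lipschitz cut-offs, equal to $1$ near this part, which tend to $0$ in $H^1$. Since $u(t)\in L^2_{\rm loc}$, we conclude that $P\omega(t)=0$ in $\R^3$ as a distribution.

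Let $n$ span the kernel of $P$, or be arbitrary if $P$ has rank $3$. Then $\omega(t)$ is parallel to $n$ and divergence free, so $\partial_n\omega(t)=0$. Therefore $\partial_nu(t)$ is harmonic, and for every $x$
\[
|\partial_nu(x,t)|\le CR^{-4}\int_{B(R;x)}|u(t)|\le CK^{1/2}R^{-2}\to0\qquad(R\to\infty).
\]
For a function $g\ge0$ which is invariant along $n$, monotone convergence gives
\begin{equation}\label{eq:planar}
\int_{n^\perp}g=\lim_{R\to\infty}\frac1{2R}\int_{B(R)}g .
\end{equation}
This bounds $\int_{n^\perp}|u(t)|^2$. In the case of rank $3$, $u(t)$ is constant and hence zero.
\end{proof}

\section{Boundedness of the circulation}\label{sec:3}

We treat wedges and cones together. A \emph{frame} is a pair $\sigma=(P,e)$, where $P$ is an orthogonal projection of rank $2$ or $3$ and $e$ is a unit vector in its range. The set of frames is compact. Fix $0<\delta<1$ and consider the inequality
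\begin{equation}\label{eq:frame}
e\cdot\omega\ge\delta|P\omega|-N .
\end{equation}
If $a_1,\dots,a_m$ are linearly independent, $m\in\{2,3\}$, and $P$ projects onto their span, then
\begin{equation}\label{eq:normal}
\sum_ia_i\cdot\omega=\sum_i|a_i\cdot\omega|-2\sum_i(a_i\cdot\omega)_-\ge c|P\omega|-2\sum_i(a_i\cdot\omega)_- .
\end{equation}
So the hypotheses of all three theorems take the form \eqref{eq:frame}.

Put $\kappa=\delta/6$. Fix a smooth nondecreasing function $\Theta$ with $\Theta'=0$ outside $[-1,1]$ and $\Theta'\ge\frac12$ on $[-\frac12,\frac12]$. To a frame we attach the open cone
\[
G_\sigma=\big\{x:|e\cdot x|<\tfrac\kappa2|Px|\big\}.
\]
We repeatedly use the identity
\begin{equation}\label{eq:flux}
\int\eta\,\omega\cdot\nabla H=\int v\cdot(\nabla\eta\times\nabla H),
\end{equation}
valid for smooth $H$ and $\eta\in C_c^\infty(B(1))$.

\begin{proposition}\label{prop:static}
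Let $v$ be a suitable weak solution in $Q(1)$. Suppose that for a.e.\ $t$, \eqref{eq:frame} holds in $B(1)$ with some frame $\sigma(t)$ and some $N\ge0$ such that
\begin{equation}\label{eq:kato}
\sup_{y}\int_{B(1)}\frac{N(x,t)}{|P(x-y)|}\,dx\le M .
\end{equation}
Then $v$ is of Type I at the origin. Moreover, there are a frame $\sigma=(P,e)$ and $\rho>0$ such that $P\omega(\cdot,0)$ is a measure in $G_\sigma\cap B(\rho)$ and
\begin{equation}\label{eq:sector}
\int_{G_\sigma\cap B(\rho)}\frac{|P\omega(\cdot,0)|}{|Px|}<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Take the shell \eqref{eq:shell} and let $\rho=R_*-d$. Choose $\eta\in C_c^\infty(B(R_*+d))$ with $0\le\eta\le1$ and $\eta=1$ in $B(\rho)$. Then $v$ is bounded on the support of $\nabla\eta$. Fix $t\in(-\frac14,0)$ at which $\omega(t)\in L^2$ and the hypotheses hold. The constants below do not depend on $t$.

For $y\in B(\rho)$ and $r>0$ let
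\[
h=\sqrt{r^2+|P(x-y)|^2},\qquad g=\frac{e\cdot(x-y)}h,\qquad H=\Theta(g/\kappa).
\]
Then
\[
\nabla H=\frac{\Theta'(g/\kappa)}{\kappa h}(e+Y),\qquad Y=-g\,\frac{P(x-y)}h .
\]
Here $PY=Y$, and $|Y|\le\kappa$ wherever $\Theta'(g/\kappa)\ne0$. At such points \eqref{eq:frame} gives $\omega\cdot(e+Y)\ge\frac\delta2|P\omega|-N$. The right side of \eqref{eq:flux} is bounded, because $|\nabla H|\le C/|P(x-y)|$ and $P$ has rank at least $2$. With \eqref{eq:kato} we obtain
\begin{equation}\label{eq:key}
\int\eta\,\Theta'(g/\kappa)\,\frac{|P\omega|}h\,dx\le C .
\end{equation}
Where $|P(x-y)|<\kappa r/2$ we have $|g|\le\kappa/2$ and $h\le2r$. After renaming $r$, this gives
\begin{equation}\label{eq:column}
\int_{|P(x-y)|<r}\eta\,|P\omega|\,dx\le Cr\qquad\text{for all }r>0 .
\end{equation}

Let $B(r;y)\subset B(\rho)$ and $X\in\T(r;y)$. By \eqref{eq:column}, $|\int P\omega\cdot X|\le C$. If $P$ has rank $2$, we must also bound the remaining component. Choose coordinates in which $Px=(x_h,0)$, and let
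\[
\Psi(x)=\int_{-\infty}^{x_3}X_3(x_h,s)\,ds .
\]
This function is supported in the column $|x_h-y_h|<r$, and $|\nabla\Psi|\le C/r$. By \eqref{eq:flux} and \eqref{eq:column},
\[
\Big|\int\omega_3X_3\Big|=\Big|\int v\cdot(\nabla\eta\times\nabla\Psi)-\int\eta\,\omega_h\cdot\nabla_h\Psi\Big|\le Cr+C .
\]
Thus $\Gamma(r;y,t)\le C$, and Lemma \ref{lem:TypeI} gives the Type I bound.

Finally, put $y=0$ in \eqref{eq:key} and let $r\to0$. This bounds the integral of $|P\omega(t)|/|Px|$ over $G_{\sigma(t)}\cap B(\rho)$ uniformly. Choose admissible times $t_j\to0$ such that $\sigma(t_j)$ converges to a frame $\sigma$. Each compact subset of $G_\sigma$ lies in $G_{\sigma(t_j)}$ for large $j$, and $\omega(t_j)\to\omega(0)$ in distributions. So \eqref{eq:sector} follows by lower semicontinuity.
\end{proof}

When $N$ is only integrable in time, we use the equation through \eqref{eq:kelvin}.

\begin{proposition}\label{prop:dynamic}
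Assume the hypotheses of Theorem \ref{thm:cone}(a). If the origin is singular, then $v$ has a singular point $(x_*,t_*)\in B(\frac12)\times(-\frac14,0]$ at which it is of Type I.
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to the first singular time.}
Take the shell \eqref{eq:shell} and let $\Omega=B(R_*+d)$. By partial regularity there is $t_0\in(-\frac14,0)$ such that $\overline\Omega\times\{t_0\}$ contains no singular point. Let $(x_*,t_*)$ be an earliest singular point in $\overline\Omega\times[t_0,0]$; then $|x_*|<R_*-d$. Decreasing $d$, we may assume that $t_0+d^2<t_*$. For $t_0+d^2<t_1<t_*$ the velocity is bounded in $\Omega\times(t_0,t_1)$, so
\[
\Lambda=1+\sup\{\Gamma(r;y,t):B(r;y)\subset\Omega,\ t_0\le t\le t_1\}
\]
is finite. By Lemma \ref{lem:TypeI} it suffices to bound $\Lambda$ independently of $t_1$. All constants below are independent of $t_1$ and $\Lambda$.

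The second inequality in \eqref{eq:trivial} bounds $\Gamma(r;y,t)$ if $r$ is bounded below, if $|y|\ge R_*$, or if $t\le t_0+d^2$. We therefore fix $|y|<R_*$ and $t\in[t_0+d^2,t_1]$, and consider small radii.

Let $\gamma=2-3/q$ and $\nu(s)=\|N(s)\|_{L^q}$. Since $\gamma>2/l$, and hence $l>1$, we can fix $\beta\in(0,1)$ with
\begin{equation}\label{eq:beta}
\gamma-\frac{2+\beta}l\ge\beta,\qquad\frac{1+\beta}l\le1-\beta .
\end{equation}

\smallskip
\emph{Step 2. The energy at scale $R$.}
Let $R\le d/4$ and let $s\in(t_0,t_1)$ be a time at which \eqref{eq:cone} holds. Multiply \eqref{eq:cone} by a cut-off which equals $1$ in $B(2R;y)$ and is supported in $B(4R;y)$. By the definition of $\Lambda$ and H\"older's inequality,
\[
\int_{B(2R;y)}|\omega(s)|\le CR\,\big(\Lambda+\nu(s)R^\gamma\big).
\]
Put $\ell_j=2^{-j}R$ and $w_j=v_{\ell_{j+1}}-v_{\ell_j}$. The two bounds in \eqref{eq:dyadic} give, on $B(R;y)$,
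\[
\|w_j\|_{L^2}^2\le\|w_j\|_{L^\infty}\|w_j\|_{L^1}\le\frac{C\Lambda}{\ell_j}\cdot\ell_j\int_{B(2R;y)}|\omega(s)|\le CR\,\Lambda\big(\Lambda+\nu(s)R^\gamma\big).
\]
Let $J=\lceil\log_2(1/R)\rceil$, so that $\ell_J\le R^2$. Write $v=v_R+\sum_{0\le j<J}w_j+(v-v_{\ell_J})$. By \eqref{eq:besov}, $|v_R|\le C\Lambda/R$ in $B(R;y)$. The last term has $L^2(B(R;y))$ norm at most $R^2\|\nabla v(s)\|_{L^2(\Omega)}$. Hence
\begin{equation}\label{eq:quadratic}
\frac1R\int_{B(R;y)}|v(s)|^2\le C|\log R|^2\Lambda\big(\Lambda+\nu(s)R^\gamma\big)+CR^3\int_\Omega|\nabla v(s)|^2 .
\end{equation}

\smallskip
\emph{Step 3. A good time for each scale.}
Let $\tau=R^{2+\beta}\Lambda^{-1-\beta}\le d^2$, and let $\bar\nu$ be the mean of $\nu$ over $(t-\tau,t)$. By H\"older's inequality and \eqref{eq:beta},
\[
\bar\nu R^\gamma\le C\tau^{-1/l}R^\gamma\le CR^\beta\Lambda^{1-\beta}.
\]
Choose $s(R)\in(t-\tau,t)$ at which \eqref{eq:cone} holds, $\omega\in L^2$ and $\nu(s(R))\le\bar\nu$. Then
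\begin{equation}\label{eq:good1}
\frac1R\int_{B(R;y)}N(s(R))\le CR^{\beta}\Lambda^{1-\beta}.
\end{equation}
For $X\in\T(R;y)$, we insert \eqref{eq:quadratic} into \eqref{eq:kelvin} and use $\bar\nu R^\gamma\le C\Lambda$. This gives
\begin{equation}\label{eq:good2}
\Big|\int\big(\omega(t)-\omega(s(R))\big)\cdot X\Big|\le C|\log R|^2\frac\tau{R^2}\Lambda^2+CR\le CR^{\beta/2}\Lambda^{1-\beta}.
\end{equation}

\smallskip
\emph{Step 4. Gluing the scales.}
Translate $y$ to $0$. Choose $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\chi(\cdot-k)=1$ and $\chi\ge\frac12$ on $[-\frac12,\frac12]$. Fix $\lambda\ge2$ with $|\chi'|\le\kappa\log\lambda$, and put $r_1=d/(12\lambda^2)$. Let $\eta\in C_c^\infty(B(2r_1))$ satisfy $0\le\eta\le1$ and $\eta=1$ in $B(r_1)$. For $0<r\le r_1$ define
\[
h=\sqrt{r^2+|x|^2},\qquad\chi_k(h)=\chi\Big(\frac{\log(h/r)}{\log\lambda}-k\Big),\qquad R_k=\lambda^{k+1}r .
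\]
On the support of $\eta$, only indices $k\ge0$ with $R_k\le d/4$ occur, and all sums below run over these indices. At each point at most two of the $\chi_k$ are nonzero, and $|h\chi_k'(h)|\le\kappa$. Let $s_k=s(R_k)$ and $e_k=e(s_k)$, and set
\[
g=\frac1h\sum_k\chi_k(h)\,e_k\cdot x,\qquad H=\Theta(g/\kappa).
\]
Differentiation gives
\[
h\nabla g=\sum_k\chi_ke_k+Y,\qquad Y=\Big(\sum_k\chi_k'(h)\,e_k\cdot x-g\Big)\frac xh .
\]
Where $|g|\le\kappa$ we have $|Y|\le3\kappa=\delta/2$. Therefore
\[
\eta\nabla H=\sum_kX_k,\qquad X_k=\frac{\eta\,\chi_k\,\Theta'(g/\kappa)}{\kappa h}\,(e_k+Y).
\]
On the support of $X_k$ we have $\lambda^{-2}R_k\le h<R_k$, so $X_k/C\in\T(R_k;0)$. By \eqref{eq:good2}, then by \eqref{eq:cone} at time $s_k$ and \eqref{eq:good1},
\[
\int\omega(t)\cdot X_k\ge\frac\delta2\int\frac{\eta\,\chi_k\,\Theta'(g/\kappa)}{\kappa h}\,|\omega(s_k)|-CR_k^{\beta/2}\Lambda^{1-\beta}.
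\]
By \eqref{eq:flux}, the sum over $k$ of the left sides is at most $C\|v(t)\|_{L^2}\le C$. On the right we keep only the integral with $k=0$. In $B(\kappa r/2)$ we have $\eta=1$, $\chi_0\ge\frac12$, $|g|\le\kappa/2$ and $h\le2r$. Since $\sum_kR_k^{\beta/2}\le C$, we get
\[
\frac1r\int_{B(\kappa r/2)}|\omega(s_0)|\le C+C\Lambda^{1-\beta}.
\]
Every field in $\T(\kappa r/2;0)$ is a bounded multiple of a field in $\T(R_0;0)$. So \eqref{eq:good2}, with $R=R_0$, yields $\Gamma(\kappa r/2;y,t)\le C+C\Lambda^{1-\beta}$. Together with Step 1, this gives $\Lambda\le C+C\Lambda^{1-\beta}$, and hence $\Lambda\le C$.
\end{proof}

\section{Vanishing of the blow-up limits}\label{sec:4}

We first show that \eqref{eq:sector} produces a singular solution with zero final data.

\begin{lemma}\label{lem:zero}
Let $v$ satisfy the hypotheses of Proposition \ref{prop:static} and be singular at the origin. Let $u_1$ be a blow-up limit of $v$, and $u_2$ a blow-up limit of $u_1$. Then $u_2\in\A$ is singular at the origin and $u_2(\cdot,0)=0$.
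\end{lemma}

\begin{proof}
Only the last assertion needs proof. Let $\omega_k$ be the vorticity of $r_kv(r_kx,r_k^2t)$. The set $G_\sigma$ is invariant under dilations and does not contain $0$. So, by \eqref{eq:sector}, for every $R$,
\[
\int_{G_\sigma\cap B(R)}\frac{|P\omega_k(\cdot,0)|}{|Px|}=\int_{G_\sigma\cap B(Rr_k)}\frac{|P\omega(\cdot,0)|}{|Px|}\to0 .
\]
Hence $P(\nabla\times u_1)(\cdot,0)=0$ in $G_\sigma$. By Lemma \ref{lem:uc}, $U=u_1(\cdot,0)$ is invariant along a unit vector $n$ and belongs to $L^2(n^\perp)$. Consequently
\[
\int_{B(R)}|rU(rx)|^2dx\le2R\int_{n^\perp\cap B(rR)}|U|^2\to0\qquad(r\to0),
\]
which gives $u_2(\cdot,0)=0$.
\end{proof}

Next we explain how \eqref{eq:frame} passes to limits. Let $N_\sigma(\omega)=(\delta|P\omega|-e\cdot\omega)_+$, the smallest admissible $N\ge0$. For an open set $O$ and $\omega\in L^1(O)$,
\[
\int_ON_\sigma(\omega)=\sup\Big\{-\int\omega\cdot X:\ X\in C_c^\infty(O;\R^3),\ X(O)\subset Z_\sigma\Big\},
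\]
where $Z_\sigma$ is the convex hull of $0$ and $\{Y:PY=Y,\ |Y-e|\le\delta\}$. Nearby frames differ by a rotation close to the identity. So, if $\sigma_k\to\sigma$ and $\omega_k\to\omega$ in distributions, with all these functions in $L^1(O)$, then
\begin{equation}\label{eq:lsc}
\int_ON_\sigma(\omega)\le\liminf_{k\to\infty}\int_ON_{\sigma_k}(\omega_k).
\end{equation}
In the setting of Lemma \ref{lem:compact}, we apply \eqref{eq:lsc} at a.e.\ fixed time, along a subsequence for which the frames converge. This subsequence may depend on the time.

We say that $u\in\A$ has property $(W_M)$ if for a.e.\ $t<0$ there is a frame $\sigma$ with
\begin{equation}\label{eq:W}
\big\|\mathbf 1_{B(r)}*N_\sigma(\omega(t))\big\|_{L^2(\R^3)}\le Mr^{5/2}\qquad\text{for all }r>0 .
\end{equation}
This property is invariant under scaling and translation. By \eqref{eq:lsc} and Fatou's lemma it passes to the limits in Lemma \ref{lem:compact}. Property $(W_0)$ means that, at a.e.\ time, \eqref{eq:frame} holds in $\R^3$ with $N=0$ for some frame. By \eqref{eq:normal}, Theorem \ref{thm:liou} is contained in the following statement.

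\begin{proposition}\label{prop:liou}
If $u\in\A$ has property $(W_0)$, then $u\equiv0$.
\end{proposition}

\begin{proof}
Suppose that $u\not\equiv0$. As in \cite{AB}, the solutions $ku(kx,k^2t)$ are unbounded in every $Q(r)$ as $k\to\infty$. By Lemma \ref{lem:compact} they have a limit in $\A$ which is singular at the origin and has property $(W_0)$. Lemma \ref{lem:zero} applies to this limit with $N=0$. We may therefore assume that $u$ has property $(W_0)$, is singular at the origin, and satisfies $u(\cdot,0)=0$.

Let $0\le\eta\in C_c^\infty(B(2))$ equal $1$ in $B(1)$. For a.e.\ $t<0$, apply \eqref{eq:kelvin} between the times $t$ and $0$ to a constant multiple of $R^{-1}\eta(x/R)e(t)$. This gives
\[
\delta\int_{B(R)}|P\omega(t)|\le\int e(t)\cdot\omega(t)\,\eta(x/R)\,dx\le\frac{C|t|}R .
\]
Letting $R\to\infty$ shows that $P\omega(t)=0$. By Lemma \ref{lem:uc}, $u(t)$ is invariant along a unit vector $n(t)$, and $\int_{n(t)^\perp}|u(t)|^2\le K$.

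Put $I(t)=\int_{n(t)^\perp}|\nabla u(t)|^2$. By \eqref{eq:planar} and the bound on $E$, the function $I$ is measurable and $\int_{-1}^0I\,dt\le K$. The two-dimensional inequality $\|U\|_{L^3}^3\le C\|U\|_{L^2}^2\|\nabla U\|_{L^2}$ gives
\[
F(r)\le\frac2r\int_{-r^2}^0\int_{n(t)^\perp}|u|^3\,dt\le CK\Big(\int_{-r^2}^0I\,dt\Big)^{1/2}\to0\qquad(r\to0).
\]
By \eqref{eq:eps} the origin is regular, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}(a)]
Suppose that the origin is singular. By Proposition \ref{prop:dynamic}, after a translation and a rescaling, we may assume that $v$ is also of Type I there. Let $u$ be a blow-up limit along $r_k\to0$, and put $N_k=r_k^2N(r_kx,r_k^2t)$. For each $R$,
\[
\|N_k\|_{L^l_tL^q_x(Q(R))}\le r_k^{2-\frac2l-\frac3q}\|N\|_{L^l_tL^q_x}\to0 .
\]
Along a subsequence, $N_k(t)\to0$ in $L^1_{\rm loc}$ for a.e.\ $t$. By \eqref{eq:lsc}, $u$ has property $(W_0)$. So $u\equiv0$ by Proposition \ref{prop:liou}, although $u$ is singular at the origin. This is a contradiction.
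\end{proof}

For the scale-invariant criteria we use the backward uniqueness theorem of \cite[Theorem 5.1]{ESS} in the following form. Let $\Pi$ be a half space and let $w$ be bounded and continuous in $\Pi\times(-1,0]$, with $\nabla w$, $\nabla^2w$ and $\partial_tw$ bounded. If $|\partial_tw-\Delta w|\le C(|w|+|\nabla w|)$ and $w(\cdot,0)=0$, then $w\equiv0$.

\begin{proof}[Proof of Theorems \ref{thm:two} and \ref{thm:cone}(b)]
By \eqref{eq:normal}, in both cases \eqref{eq:frame} holds. In the first case $Px=(x_h,0)$ and $N\in L^\infty_tL^1_{x_3}L^{2,1}_{x_h}$. In the second $P$ is the identity and $N\in L^\infty_tL^{3/2,1}_x$. Since $|x_h|^{-1}\in L^{2,\infty}(\R^2)$ and $|x|^{-1}\in L^{3,\infty}(\R^3)$, condition \eqref{eq:kato} holds. Young's inequality gives, respectively,
\[
\|\mathbf 1_{B(r)}*N\|_{L^2}\le\|\mathbf 1_{B(r)}\|_{L^2_{x_3}L^1_{x_h}}\|N\|_{L^1_{x_3}L^2_{x_h}},\qquad
\|\mathbf 1_{B(r)}*N\|_{L^2}\le\|\mathbf 1_{B(r)}\|_{L^{6/5}}\|N\|_{L^{3/2}},
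\]
and each right side is at most $Mr^{5/2}$ for some $M$. By \eqref{eq:lsc} and Fatou's lemma, every blow-up limit of $v$ has property $(W_M)$.

Suppose that the origin is singular. Lemma \ref{lem:zero} gives $u\in\A$ which is singular at the origin, has property $(W_M)$, and satisfies $u(\cdot,0)=0$. From now on $\omega=\nabla\times u$.

We claim that $u$ is bounded far from the origin. For a.e.\ $t$ and every $R$, \eqref{eq:W} implies
\[
\int_{B(R;y)}N_\sigma(\omega(t))\le C\big\|\mathbf 1_{B(R+1)}*N_\sigma(\omega(t))\big\|_{L^2(B(1;y))}\to0\qquad(|y|\to\infty).
\]
By \eqref{eq:lsc}, every limit of translates $u(\cdot+y_k,\cdot)$ with $|y_k|\to\infty$ has property $(W_0)$. By Proposition \ref{prop:liou} every such limit is zero. Hence $F(2;(y,0))\to0$ as $|y|\to\infty$. By \eqref{eq:eps} and interior regularity, $u$ and its spatial derivatives are bounded in $\{|x|>R_0\}\times(-1,0]$ for some $R_0$.

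In this region the vorticity equation gives $|\partial_t\omega-\Delta\omega|\le C(|\omega|+|\nabla\omega|)$, and $\omega(\cdot,0)=0$. By backward uniqueness, $\omega=0$ in $\{x_3>R_0\}\times(-1,0]$. Lemma \ref{lem:uc}, with $P$ the identity, now gives $u(t)=0$ for all $t\in(-1,0]$. This contradicts the singularity at the origin.

The last assertion of Theorem \ref{thm:two} follows from the embedding $L^q(B(1))\subset L^1_{x_3}L^{2,1}_{x_h}$ for $q>2$.
\end{proof}

\section{Proofs of Corollaries \ref{cor:picard} and \ref{cor:align}}\label{sec:5}

\begin{proof}[Proof of Corollary \ref{cor:picard}]
(i) Consider the vectors $e$ such that $(e\cdot\omega)_-\in L^\infty_tL^q_x(Q(r))$ for some $r\in(0,1)$ and some $q>2$. If two of them were linearly independent, Theorem \ref{thm:two}, applied after rescaling, would make the origin regular. So they all lie on one line $L$. Since $(e\cdot\omega)_+=((-e)\cdot\omega)_-$, the claim follows.

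(ii) Suppose that the quantity tends to zero along $r_k\to0$. Let $u$ be a blow-up limit along a subsequence. It is singular at the origin, and the rescaled vorticities converge weakly to $\nabla\times u$ in $L^2(Q(1))$. The negative parts of their products with $a$ and $b$ tend to zero in $L^1(Q(1))$. Hence $a\cdot(\nabla\times u)\ge0$ and $b\cdot(\nabla\times u)\ge0$ in $Q(1)$, contrary to Theorem \ref{thm:two}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:align}]
We may assume that $\delta<1$. If $\Omega_t$ has positive measure, then by Fubini's theorem there is $x_0\in\Omega_t$ such that $e(t)=\xi(x_0,t)$ satisfies $e(t)\cdot\omega\ge\delta|\omega|$ a.e.\ in $\Omega_t$. Otherwise let $e(t)$ be any unit vector. Outside $\Omega_t$,
\[
e(t)\cdot\omega\ge-|\omega|\ge\delta|\omega|-2M|t|^{-\alpha}.
\]
Thus \eqref{eq:cone} holds with $N=2M|t|^{-\alpha}$, which belongs to $L^l_tL^\infty_x(Q(1))$ for $1<l<1/\alpha$. Theorem \ref{thm:cone}(a) applies.

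If $\xi(\cdot,t)$ has a modulus of continuity on $\Omega_t$ independent of $t$, then the first hypothesis holds with $\delta=\frac12$ in a fixed smaller ball. We rescale that ball to $B(1)$.
\end{proof}

\end{document}
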